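\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}

\newcommand{\FPT}{\textsc{FPT}}
\newcommand{\NP}{\textsc{NP}}
\newcommand{\MSO}{\ensuremath{\mathbf{MSO}}}
\newcommand{\Pp}{\mathcal{P}}

\title{Triples, frames, and arc-disjoint Hamiltonian cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that one can decide in time $f(k)\,n^4\log n$ whether an $n$-vertex tournament, or any semi-complete digraph, has $k$ arc-disjoint Hamiltonian cycles. To the best of our knowledge, no polynomial-time algorithm was known even for two cycles in a tournament. The heart of the proof is an irrelevant vertex rule: every triple of size $2400k^4$ contains a vertex whose deletion does not change the answer. The rule has two further consequences.
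\begin{itemize}
\item Packing $k$ Hamiltonian cycles, or $k$ Hamiltonian paths, is fixed-parameter tractable (\FPT) with parameter $k+h$ in digraphs where every vertex has at most $h$ non-neighbours.
\item The least strong connectivity that forces $k$ arc-disjoint Hamiltonian cycles in a tournament is a computable function of $k$. In particular, Thomassen's conjecture that connectivity $3$ forces two such cycles reduces to a finite computation.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:intro}

\noindent\textbf{Hamiltonian cycles in tournaments.}
By Camion's theorem~\cite{Camion}, a tournament on at least three vertices is Hamiltonian exactly when it is strongly connected. The picture changes once we ask for several cycles that share no arc. Kelly conjectured in 1968 that every regular tournament decomposes into Hamiltonian cycles, and K\"uhn and Osthus~\cite{KO} proved this for large tournaments. Thomassen~\cite{Thomassen} conjectured in 1982 that for every $k$ there is a number $c$ such that every $c$-strong tournament has $k$ arc-disjoint Hamiltonian cycles. Let $c(k)$ be the least such number. K\"uhn, Lapinskas, Osthus, and Patel~\cite{KLOP} proved that $c(k)=O(k^2\log^2k)$ and $c(k)\geq (k-1)^2/4$, and Pokrovskiy~\cite{Pokrovskiy} improved the upper bound to $O(k^2)$. Thomassen also conjectured that $c(2)=3$, which as far as we know is still open.

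\medskip\noindent\textbf{The algorithmic question.}
These results are sufficient conditions. Some of them come with algorithms: the method of~\cite{KLOP} finds the cycles in polynomial time for fixed $k$, provided the tournament is highly connected. They do not tell us whether an \emph{arbitrary} tournament has $k$ arc-disjoint Hamiltonian cycles. In general digraphs this question is \NP-complete for $k=2$, even when all in- and out-degrees equal two~\cite{BJY}. In tournaments its complexity has, to the best of our knowledge, remained open already for $k=2$; see~\cite{BJsurvey,BG} and~\cite[Section~2.1]{IML} for the open problems in this area.

The difficulty is that removing one Hamiltonian cycle takes us out of the class of tournaments. What remains is a digraph in which every vertex has at most two non-neighbours, and Camion's theorem fails for such digraphs. Bang-Jensen, Gutin, and Yeo gave connectivity conditions under which a tournament stays Hamiltonian after some arcs are deleted~\cite{BGY97}, and a polynomial-time test of Hamiltonicity when the non-adjacent pairs form disjoint cliques~\cite{BGY98}. But even a test that handled every possible remainder would not tell us which cycle to remove first.

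\medskip\noindent\textbf{Pathwidth and triples.}
Building on a structure theorem of Fradkin and Seymour~\cite{FS}, Fomin and Pilipczuk~\cite{FP} developed a win/win method for semi-complete digraphs. In \FPT{} time they find either a path decomposition of small width or a large \emph{triple}. A decomposition allows dynamic programming. A triple acts as a switchboard through which arc-disjoint paths can be rerouted, so one of its vertices can be deleted. This gave an \FPT{} algorithm for rooted immersion. They also showed that the deletion step fails for two vertex-disjoint paths, on an example in which the solution has to use every vertex. Gomes, Lopes, and Sau~\cite{GLS} recovered that step for paths with large vertex congestion.

\medskip\noindent\textbf{Our results.}
We show that the method nevertheless works for a problem in which each of the $k$ cycles uses every vertex.

\begin{theorem}\label{thm:main}
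Given an $n$-vertex semi-complete digraph $T$ and an integer $k$, one can decide whether $T$ has $k$ pairwise arc-disjoint Hamiltonian cycles in time $f(k)\,n^4\log n$, where $f$ is an elementary function.
\end{theorem}

Following Kitsunai, Kobayashi, and Tamaki~\cite{KKT}, call a digraph \emph{$h$-semi-complete} if every vertex has at most $h$ non-neighbours. Our proof extends to this class, and to Hamiltonian paths.

\begin{theorem}\label{thm:almost}
Given an $n$-vertex $h$-semi-complete digraph $G$ and an integer $k$, one can decide in time $g(k,h)\,n^{O(1)}$, for some function $g$, whether $G$ has $k$ pairwise arc-disjoint Hamiltonian cycles. The same holds for Hamiltonian paths.
\end{theorem}

The vertex that we delete is also irrelevant for connectivity. A smallest counterexample to a conjectured value of $c(k)$ therefore has bounded pathwidth, which leads to the following result.

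\begin{theorem}\label{thm:threshold}
There is an algorithm that, given $k$ and $c$, decides whether every $c$-strong tournament has $k$ pairwise arc-disjoint Hamiltonian cycles. Hence the function $c(k)$ is computable.
\end{theorem}

This computation is far too large to carry out, so we do not determine $c(2)$.

From~\cite{FP} we take the win/win scheme and three ideas: classifying vertices by their number of neighbours in the middle part of a triple, bypassing a vertex along detours of length two, and treating forgotten vertices as anonymous in the dynamic program. The rerouting of~\cite{FP} rests on the fact that a shortest solution leaves most of the triple unused, which is false for Hamiltonian cycles. Moreover, we have to insert the irrelevant vertex into a solution as well as remove it from one.

We overcome both problems with a new certificate of Hamiltonicity, which we call a \emph{frame}. A frame covers only the vertices that are hard to reach from the triple or from which the triple is hard to reach. We show that a frame can be completed to a Hamiltonian cycle that leaves most of the triple's scarce arcs to the other cycles. The tool for rearranging frames is the Gallai--Milgram theorem~\cite{GM}, which was used in~\cite{KLOP} to pack Hamiltonian cycles under a global connectivity assumption. We make no such assumption.

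\medskip\noindent\textbf{Outline.}
Section~\ref{sec:prelim} collects definitions and known tools. Section~\ref{sec:main} develops frames, proves the irrelevant vertex rule, and derives Theorems~\ref{thm:main} and~\ref{thm:almost}. Section~\ref{sec:conclusion} lists open problems. Appendix~\ref{app:omitted} proves two auxiliary lemmas, Appendix~\ref{app:dp} gives the dynamic program, and Appendix~\ref{app:threshold} proves Theorem~\ref{thm:threshold}.

\section{Preliminaries}\label{sec:prelim}

Digraphs are finite and have no loops or parallel arcs, but opposite arcs are allowed. Two distinct vertices are \emph{non-neighbours} if no arc joins them in either direction. A digraph is \emph{semi-complete} if it has no non-neighbours, and it is a \emph{tournament} if in addition it has no opposite arcs. Paths and cycles are directed, and a path may consist of a single vertex. A digraph is \emph{$c$-strong} if it has more than $c$ vertices and stays strongly connected after the deletion of any set of fewer than $c$ vertices. We write $[q]=\{1,\ldots,q\}$ and study the following problem.

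\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textsc{Hamiltonian Cycle Packing}\hfill\textbf{Parameter:} $k+h$\\
\textbf{Input:} An $h$-semi-complete digraph $G$ and an integer $k\geq1$\\
\textbf{Question:} Does $G$ have $k$ pairwise arc-disjoint Hamiltonian cycles?
\end{minipage}}

\medskip\noindent\textbf{Merging paths.}
We use a standard strong form of the Gallai--Milgram theorem~\cite{GM,BG}. Its short proof is recalled in Appendix~\ref{app:omitted}.

\begin{lemma}\label{lem:gm}
Let $D$ be a digraph in which any $\alpha+1$ vertices span an arc, and let $\Pp$ be a family of more than $\alpha$ vertex-disjoint paths in $D$. Then there is a family $\Pp'$ of $|\Pp|-1$ vertex-disjoint paths covering the same vertices, such that every first vertex of a path of $\Pp'$ is a first vertex of a path of $\Pp$, and likewise for last vertices.
\end{lemma}

We call the passage from $\Pp$ to $\Pp'$ \emph{merging}. It loses exactly one first vertex and one last vertex, and it can be repeated until $\alpha$ paths are left.

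\medskip\noindent\textbf{Pathwidth and orderings.}
A \emph{path decomposition} of $G$ is a sequence $(W_1,\ldots,W_s)$ of vertex sets, called bags, with two properties. Every vertex lies in a nonempty interval of bags, and for every arc $(u,v)$ there are $i\geq j$ with $u\in W_i$ and $v\in W_j$. Its width is $\max_i|W_i|-1$, and the \emph{pathwidth} of $G$ is the least width of a path decomposition.

For an ordering $v_1,\ldots,v_n$ of $V(G)$, let $V_j=\{v_1,\ldots,v_j\}$, and let $S_j$ consist of the vertices of $V_j$ that have an out-neighbour outside $V_j$. The \emph{width} of the ordering is $\max_j|S_j|$. A path decomposition of width $p$ gives an ordering of width at most $p+1$: sort the vertices by their first bags. Indeed, every vertex of $S_j$ then lies in the first bag of $v_j$.

\medskip\noindent\textbf{Triples.}
An \emph{$r$-triple} consists of disjoint sets $A,B,C$ of $r$ vertices each, such that all arcs from $A$ to $B$ and all arcs from $B$ to $C$ are present, together with a perfect matching $N$ of arcs directed from $C$ to $A$. A digraph with an $r$-triple has pathwidth at least $r-1$~\cite{FP}. The pathwidth approximation of~\cite{FP}, combined with the algorithm given there for turning a jungle into a triple, yields the following.

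\begin{proposition}[Fomin and Pilipczuk~\cite{FP}]\label{prop:fp}
There are elementary functions $w$ and $f_0$ and an algorithm that, given an $n$-vertex semi-complete digraph and an integer $r$, outputs in time $f_0(r)\,n^3\log n$ an $r$-triple or a path decomposition of width at most $w(r)$.
\end{proposition}

In Appendix~\ref{app:omitted} we extend this using results of~\cite{KKT}.

\begin{lemma}\label{lem:dichotomy}
There are functions $w'$ and $g_0$ and an algorithm that, given an $n$-vertex $h$-semi-complete digraph and an integer $r$, outputs in time $g_0(r,h)\,n^{O(1)}$ an $r$-triple or a path decomposition of width at most $w'(r,h)$.
\end{lemma}

\noindent\textbf{Small width.}
Our problem quantifies over sets of arcs, and $\MSO_2$ model checking is \NP-hard on semi-complete digraphs of constant pathwidth~\cite{FP}. We therefore give a direct algorithm, in Appendix~\ref{app:dp}.

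\begin{lemma}\label{lem:dp}
Given an ordering of $V(G)$ of width at most $q$, \textsc{Hamiltonian Cycle Packing} can be solved in time $f_1(k,h,q)\,n^2$, where $f_1$ is an elementary function.
\end{lemma}

\section{Main results}\label{sec:main}

In Sections~\ref{sec:frames}--\ref{sec:irrelevant} we fix integers $k\geq1$, $h\geq0$ and $\alpha\geq 2k+h$, and put
\[
m=9\alpha,\qquad t=10\alpha k,\qquad r=6t^2.
\]
We also fix an $h$-semi-complete digraph $G$ and an $r$-triple $(A,B,C)$ in $G$ with matching $N$. Our goal is the following rule.

\begin{lemma}\label{lem:irrelevant}
In time $O(r^2n^2)$ one can find a vertex $x\in B$ such that $G$ has $k$ pairwise arc-disjoint Hamiltonian cycles if and only if $G-x$ does.
\end{lemma}

\subsection{Frames}\label{sec:frames}

Define
\begin{align*}
L&=A\cup\{v\notin A\cup B\cup C : v\text{ has fewer than $m$ in-neighbours in }B\},\\
R&=C\cup\{v\notin A\cup B\cup C : v\text{ has fewer than $m$ out-neighbours in }B\}.
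\end{align*}
Every vertex outside $B$ has at least $r-h>2m$ neighbours in $B$, so the sets $L$, $R$, $B$ are pairwise disjoint. Reversing all arcs exchanges $A$ with $C$ and $L$ with $R$; this is the symmetry to which we appeal below. The definitions give the following.

\begin{observation}\label{obs:rich}
In $G$, every vertex outside $B\cup L$ has at least $m$ in-neighbours in $B$, and every vertex outside $B\cup R$ has at least $m$ out-neighbours in $B$.
\end{observation}

An arc is \emph{scarce} if it belongs to $N$, goes from $B$ to $L$, or goes from $R$ to $B$. A cycle is \emph{light} if it has at most $10\alpha$ scarce arcs.

We will reroute the cycles of a solution one at a time. Accordingly, call a digraph $D$ \emph{residual} if it arises from $G$ by deleting the arcs of at most $k-1$ cycles and at most one vertex of $B$. In $D-N$, every vertex has at most $h+2(k-1)+1<\alpha$ non-neighbours, so any $\alpha+1$ vertices span an arc. Thus Lemma~\ref{lem:gm} applies to $D$, and it still applies after any arcs of $N$ are removed from $D$.

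\begin{definition}[\textbf{Frame}]
A \emph{frame} of a residual digraph $D$ is a set $F\subseteq E(D)$ such that
\begin{itemize}
\item[(F1)] $F$ is the arc set of a family of vertex-disjoint paths;
\item[(F2)] every arc of $F$ has its tail in $R$ or its head in $L$;
\item[(F3)] every vertex of $L$ is the head of an arc of $F$, and every vertex of $R$ is the tail of an arc of $F$.
\end{itemize}
\end{definition}

Suppose that a set of arcs satisfies (F2). A walk along these arcs that visits a vertex outside $R$ moves to $L$ in the next step and never leaves $L$ again. Hence every cycle formed by these arcs lies inside $L$ or inside $R$. To verify (F1) it is therefore enough to check that in- and out-degrees are at most one and that there is no cycle inside $L$ or inside $R$.

\begin{observation}\label{obs:frame}
Every Hamiltonian residual digraph has a frame.
\end{observation}
\begin{proof}
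Take the arcs of a Hamiltonian cycle that have their tail in $R$ or their head in $L$.
\end{proof}

The arcs of a frame inside $L$ partition $L$ into paths, which we call \emph{$L$-runs}. The first vertex of an $L$-run is the head of one arc of $F$, the \emph{entry arc} of the run, and no arc of $F$ leaves $L$. Symmetrically, $R$ is partitioned into \emph{$R$-runs}, the last vertex of each is the tail of its \emph{exit arc}, and no arc of $F$ enters $R$. An arc of $F$ from $R$ to $L$ is both an entry arc and an exit arc.

Call a frame \emph{thin} if it has
\begin{itemize}
\item[(T1)] at most $\alpha$ entry arcs with tail outside $R$;
\item[(T2)] at most $\alpha$ exit arcs with head outside $L$;
\item[(T3)] at most $2\alpha$ arcs from $R$ to $L$.
\end{itemize}
A thin frame has at most $3\alpha$ $L$-runs and at most $3\alpha$ $R$-runs.

\begin{lemma}\label{lem:thin}
A residual digraph that has a frame has a thin frame.
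\end{lemma}
\begin{proof}
Choose a frame $F$ with as few runs as possible. If $\alpha+1$ of the $L$-runs are entered from outside $R$, merge them and delete the entry arc of the first vertex that is lost. This gives a frame with fewer runs. So (T1) holds, and (T2) follows by symmetry.

Suppose that $F$ has at least $2\alpha+1$ arcs from $R$ to $L$. Call such an arc $e$ \emph{$L$-removable} if $L$ can be partitioned into paths of $D$ whose first vertices are exactly the first vertices of the $L$-runs other than the head of $e$. By Lemma~\ref{lem:gm}, among any $\alpha+1$ of these arcs one is $L$-removable. So at most $\alpha$ of them are not. Define \emph{$R$-removable} symmetrically, using last vertices and the tail of $e$. Again at most $\alpha$ arcs fail to have this property.

Some arc $e$ is thus removable on both sides. Replace the $L$-runs and the $R$-runs by the two partitions, and delete $e$. The result is a frame with fewer runs, a contradiction.
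\end{proof}

\subsection{From a frame to a Hamiltonian cycle}\label{sec:completion}

The next lemma is a converse of Observation~\ref{obs:frame}. It also limits the number of scarce arcs that the cycle uses.

\begin{lemma}\label{lem:complete}
Let $D$ be a residual digraph that has a frame and contains at least $10\alpha$ arcs of $N$. Then $D$ has a light Hamiltonian cycle.
\end{lemma}
\begin{proof}
Let $F$ be a thin frame of $D$. We first make some arcs of $N$ into whole paths of the frame. We then cover the remaining vertices by paths with both ends in $B$, and finally join everything into a cycle.

\medskip\noindent\textbf{(a) Isolating arcs of $N$.}
Call $(c,a)\in N$ \emph{blocked} if $c$ or $a$ is an endpoint of an arc of $F$ that goes from $R$ to $L$. By (T3), at most $4\alpha$ arcs are blocked. Choose $6\alpha$ unblocked arcs $(c_i,a_i)\in N\cap E(D)$. For each $i$, delete from $F$ the arc leaving $c_i$ and the arc entering $a_i$, and add $(c_i,a_i)$.

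The result is a frame. The deleted arc leaving $c_i$ has its head outside $L$, and the deleted arc entering $a_i$ has its tail outside $R$, so (F3) is preserved. Condition (F2) is clear, degrees remain at most one, and no arc inside $L$ or $R$ has been added.

Now each $c_i$ is the last vertex of an $R$-run $R_i$, and these runs are distinct. Merge the nonempty paths among the $R_i-c_i$ until at most $\alpha$ remain. Each resulting path ends at the former predecessor of some $c_i$; append that $c_i$ to it. Every other $c_i$ becomes an $R$-run with a single vertex. Treat the $L$-runs starting at the vertices $a_i$ symmetrically.

We obtain a frame, still called $F$, in which both $c_i$ and $a_i$ are one-vertex runs for at least $4\alpha$ indices $i$. For these indices the arc $(c_i,a_i)$ is a whole path of $F$. Fix exactly $4\alpha$ such arcs and call them \emph{links}.

The frame $F$ has at most $\alpha$ arcs from $B$ to $L$, at most $\alpha$ arcs from $R$ to $B$, and at most $2\alpha+6\alpha$ arcs from $R$ to $L$. Hence it has at most $10\alpha$ scarce arcs. We will not use any scarce arc outside $F$.

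\medskip\noindent\textbf{(b) Covering the rest by paths with ends in $B$.}
Regard $F$ as a partition of $V(D)$ into paths, where a vertex incident with no arc of $F$ is a path by itself. By (F3), none of these paths starts in $L$ or ends in $R$. Call a vertex of $B\cap V(D)$ \emph{idle} if no arc of $F$ is incident with it. By (F2), at most $2\alpha$ arcs of $F$ are incident with $B$. So at most $2\alpha$ vertices of $B\cap V(D)$ are not idle, and at most $2\alpha$ of the paths contain such a vertex.

Take the paths that avoid $B$ and are not links, and merge them in $D-(N\setminus F)$ until at most $\alpha$ remain. This introduces no new scarce arc. Now $V(D)$ is partitioned into the links, the idle vertices, and $\nu\leq3\alpha$ further paths, none of which starts in $L$ or ends in $R$.

We extend these $\nu$ paths by idle vertices, one end at a time, so that they start and end in $B$. Suppose that a path starts at $s\notin B$. By Observation~\ref{obs:rich}, $s$ has at least $9\alpha$ in-neighbours in $B$ in the digraph $G$. At most one of them is missing from $D$, at most $k-1$ have lost their arc to $s$, at most $2\alpha$ are not idle, and at most $6\alpha-1$ were used in earlier extensions. Since $8\alpha+k-1<9\alpha$, some in-neighbour is available, and we prepend it. The new arc is not scarce, because $s\notin L$. Last vertices are handled symmetrically.

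At least $r-1-8\alpha\geq4\alpha$ idle vertices are still unused. View them as one-vertex paths and merge them into exactly $4\alpha-\nu$ paths, which is possible as $4\alpha-\nu\geq\alpha$. Altogether, the vertices of $D$ outside the links are now partitioned into exactly $4\alpha$ paths $U_1,\ldots,U_{4\alpha}$, each starting and ending in $B$.

\medskip\noindent\textbf{(c) Closing the cycle.}
Read indices modulo $4\alpha$. Say that a link $(c,a)$ \emph{fits} an index $j$ if $D$ contains the arc from the last vertex of $U_j$ to $c$ and the arc from $a$ to the first vertex of $U_{j+1}$. Both arcs are present in $G$, and neither is scarce.

At most $k-1$ deleted arcs enter any vertex, and at most $k-1$ leave it. Hence every link fits all but at most $2(k-1)$ indices, and every index is fitted by all but at most $2(k-1)$ links. The resulting bipartite graph has $4\alpha$ vertices on each side and minimum degree at least $2\alpha$, so it has a perfect matching by Hall's theorem. Placing the link matched to $j$ between $U_j$ and $U_{j+1}$, for every $j$, gives a light Hamiltonian cycle of $D$.
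\end{proof}

\subsection{Irrelevant vertex procedure}\label{sec:irrelevant}

A frame does not have to cover any vertex of $B$. It uses $x\in B$ only to enter $L$ or to leave $R$, so we look for a vertex that can be replaced in both roles.

An \emph{in-fan} of $v\in L$ is a set of $t$ paths of $G$, any two of which share only $v$, each of the form $b\to v$ or $b\to u\to v$ with $b\in B$ and $u\in L$. An \emph{out-fan} of $v\in R$ is defined symmetrically. Call $x\in B$ \emph{dispensable} if every out-neighbour of $x$ in $L$ has an in-fan and every in-neighbour of $x$ in $R$ has an out-fan.

\begin{lemma}\label{lem:dispensable}
A dispensable vertex exists and can be found in time $O(r^2n^2)$.
\end{lemma}
\begin{proof}
Let $U$ be the set of vertices of $L$ that have no in-fan. Each of them has fewer than $t$ in-neighbours in $B$. Let $M$ be a maximal matching of arcs from $B$ to $U$.

Suppose that $|M|\geq2t+h+1$, and consider the heads of $2t+h+1$ arcs of $M$. Each is adjacent to at least $2t$ of the others, so one of them, say $v$, has at least $t$ in-neighbours among them. These in-neighbours and their arcs in $M$ give an in-fan of $v$, a contradiction. Thus $|M|\leq2t+h\leq3t$.

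By the maximality of $M$, every vertex of $B$ with an out-neighbour in $U$ is an in-neighbour of the head of an arc of $M$. There are therefore fewer than $3t^2$ such vertices. Symmetrically, fewer than $3t^2$ vertices of $B$ have an in-neighbour in $R$ without an out-fan. As $|B|=6t^2$, some vertex of $B$ is dispensable.

Testing whether $v$ has an in-fan is a bipartite matching problem. Each $b\in B$ may be matched to a vertex $u\in L$ with $b\to u\to v$, or to a private copy of $v$ if $b\to v$. One side has $r$ vertices, so the test takes time $O(r^2n)$. We test all vertices of $L$ and, symmetrically, of $R$.
\end{proof}

\begin{lemma}\label{lem:avoid}
Let $x$ be dispensable, and let $D$ arise from $G$ by deleting the arcs of at most $k-1$ light cycles. If $D$ has a frame, then $D-x$ has a frame.
\end{lemma}
\begin{proof}
Let $F$ be a thin frame of $D$. Suppose that $F$ contains an arc $(x,v)$. Then $v$ is the first vertex of an $L$-run, and $v$ has an in-fan. Discard from this fan
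\begin{itemize}
\item the paths whose first arc is not in $D$; these arcs are scarce, so there are at most $10\alpha(k-1)$ such paths;
\item the paths of length two whose second arc is not in $D$; these arcs enter $v$, so there are at most $k-1$ such paths;
\item the paths that start at the tail of an arc of $F$; there are at most $\alpha$, by (T1);
\item the paths of length two whose middle vertex is the first vertex of an $L$-run; there are at most $3\alpha$.
\end{itemize}
At least $10\alpha-(k-1)-4\alpha\geq\alpha+1$ paths remain, and none of them starts at $x$. If one of them is a single arc $(b,v)$, replace $(x,v)$ by $(b,v)$ in $F$.

Otherwise we have paths $b_j\to u_j\to v$ for $j\in[\alpha+1]$. Cut the $L$-runs just before each $u_j$. No $u_j$ is the first vertex of a run, so every run leaves a nonempty initial segment. The rest of $L$ is split into paths $u_jQ_j$, where $Q_j$ is empty or starts at an out-neighbour of $u_j$.

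We may assume that $Q_\ell$ is empty for some $\ell$. Indeed, if all the $Q_j$ are nonempty, merge them into $\alpha$ paths. Each new path starts at the first vertex of some old $Q_j$ and becomes the new $Q_j$. One index $\ell$ is left over, and we let $Q_\ell$ be empty.

Now delete $(x,v)$ and take the following $L$-runs:
\begin{itemize}
\item the initial segments that do not start at $v$, with their old entry arcs;
\item the initial segment starting at $v$, with $u_\ell$ prepended and with entry arc $(b_\ell,u_\ell)$;
\item the paths $u_jQ_j$ for $j\neq\ell$, with entry arcs $(b_j,u_j)$.
\end{itemize}
These paths partition $L$. The vertices $b_j$ are distinct and were not tails of arcs of $F$. So we obtain a frame in which no arc leaves $x$.

We have changed only arcs inside $L$ and arcs from $B$ to $L$. Hence (T2) and the bound $3\alpha$ on the number of $R$-runs still hold. These are the only bounds that the symmetric argument needs in order to remove an arc entering $x$, and that argument adds no arc incident with $x$. The resulting frame is a frame of $D-x$.
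\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:irrelevant}]
Let $x$ be a dispensable vertex given by Lemma~\ref{lem:dispensable}. Let $G_1,G_2$ be the digraphs $G$ and $G-x$ in either order, and let $H_1,\ldots,H_k$ be arc-disjoint Hamiltonian cycles of $G_1$. We replace these cycles one at a time. At each moment, $D_i$ denotes the digraph obtained from $G$ by deleting the arcs of the current cycles other than $H_i$. The new $H_i$ is always chosen in $D_i$, so the cycles remain arc-disjoint.

\emph{First pass.} For $i=1,\ldots,k$, if $H_i$ has more than $10\alpha$ arcs of $N$, then the residual digraph $D_i[V(G_1)]$ contains these arcs. It also has a frame, by Observation~\ref{obs:frame}. Use Lemma~\ref{lem:complete} to replace $H_i$ by a light Hamiltonian cycle of this digraph.

After this pass every cycle has at most $10\alpha$ arcs of $N$. This stays true from now on, because all new cycles will be light. Consequently each $D_i$ always contains at least $r-10\alpha(k-1)\geq10\alpha$ arcs of $N$, and none of them is incident with $x$.

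\emph{Second pass.} For $i=1,\ldots,k$, use Observation~\ref{obs:frame} and Lemma~\ref{lem:complete} to replace $H_i$ by a light Hamiltonian cycle of $D_i[V(G_1)]$. Now all the cycles are light.

\emph{Third pass.} For $i=1,\ldots,k$, the cycle $H_i$ gives a frame of $D_i[V(G_1)]$. Then $D_i[V(G_2)]$ has a frame too. If $G_1=G$, this is Lemma~\ref{lem:avoid}. If $G_1=G-x$, it holds because a frame of $D_i-x$ is a frame of $D_i$. Use Lemma~\ref{lem:complete} to replace $H_i$ by a light Hamiltonian cycle of $D_i[V(G_2)]$.

At the end, $H_1,\ldots,H_k$ are arc-disjoint Hamiltonian cycles of $G_2$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:almost}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $h=0$ and $\alpha=2k$, so that $r=2400k^4$. Run the algorithm of Proposition~\ref{prop:fp}. If it returns an $r$-triple, delete the vertex given by Lemma~\ref{lem:irrelevant} and start again. If it returns a path decomposition, turn it into an ordering of width at most $w(r)+1$ and apply Lemma~\ref{lem:dp}. There are at most $n$ rounds, and each takes time $f(k)\,n^3\log n$ for an elementary function $f$.
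\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Deleting a vertex keeps a digraph $h$-semi-complete. For cycles we can therefore use the same algorithm, with $\alpha=2k+h$ and with Lemma~\ref{lem:dichotomy} in place of Proposition~\ref{prop:fp}.

For paths, let $V=V(G)$ and let $p$ be the least odd prime greater than $k$. Add to $G$ a vertex $u$ and two complete digraphs with vertex sets $W$ and $Z$, each a copy of $\mathbb{Z}_p$. Add all arcs from $W$ to $V\cup Z$, from $V$ to $Z$, from $Z$ to $u$, and from $u$ to $W\cup V$. The new digraph $G'$ is $h$-semi-complete. We claim that it has $k$ arc-disjoint Hamiltonian cycles if and only if $G$ has $k$ arc-disjoint Hamiltonian paths.

Every Hamiltonian path of $G'-u$ traverses $W$, then $V$, then $Z$. So every Hamiltonian cycle of $G'$ restricts to a Hamiltonian path of $G$, which proves one direction. Conversely, let $P_1,\ldots,P_k$ be arc-disjoint Hamiltonian paths of $G$. For $i\in[k]$, let $Q_i$ be the path $2i,3i,\ldots,(p+1)i$ in the complete digraph on $\mathbb{Z}_p$. The $Q_i$ are arc-disjoint Hamiltonian paths with distinct first vertices and distinct last vertices. Let the $i$th cycle visit $u$, the copy of $Q_i$ in $W$, the path $P_i$, and the copy of $Q_i$ in $Z$, in this order. These cycles are Hamiltonian and arc-disjoint.
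\end{proof}

\section{Conclusions and open problems}\label{sec:conclusion}

We have shown that packing Hamiltonian cycles is \FPT{} in semi-complete digraphs and in digraphs close to them. In the presence of a large triple, Hamiltonicity is equivalent to the existence of a frame, and frames can avoid a suitably chosen vertex.

The triples that we need have polynomial size, but the width $w(r)$ in Proposition~\ref{prop:fp} is very large. Can frames be built around a cheaper obstacle, to give running time $2^{k^{O(1)}}n^{O(1)}$? We also do not know the complexity of the problem in tournaments when $k$ is unbounded. Our argument does not cover arc-disjoint Hamiltonian paths with both ends prescribed, because merging does not control which first vertex is joined to which last vertex.

Finally, there is a structural question. Is there a function $f$ such that every tournament has either $k$ arc-disjoint Hamiltonian cycles or a set of at most $f(k)$ arcs that meets all its Hamiltonian cycles?

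\appendix

\section{Proofs deferred from Section~\ref{sec:prelim}}\label{app:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:gm}]
We use induction on the number of covered vertices. There is an arc $(s,s')$ between the first vertices of two paths of $\Pp$. If the path starting at $s$ has no other vertex, prepend $s$ to the path starting at $s'$.

Otherwise let $s''$ be the successor of $s$. Remove $s$ from its path and apply the induction hypothesis. Only one first vertex is lost, so $s''$ or $s'$ is still a first vertex. If $s''$ is one, prepend $s$ to its path. If not, prepend $s$ to the path starting at $s'$. In both cases $s''$ is no longer a first vertex, and the family is as required.
\end{proof}

For Lemma~\ref{lem:dichotomy} we need three known facts.
\begin{itemize}
\item[(i)] Given an $h$-semi-complete digraph and an integer $p\geq1$, one can in time $(h+2p+1)^{2p}n^{O(1)}$ find a path decomposition of width at most $p$ or conclude that none exists~\cite[Theorem~1]{KKT}.
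\item[(ii)] There is a function $\varphi$ such that every $h$-semi-complete digraph of pathwidth at least $\varphi(h,p)$ has a semi-complete subdigraph of pathwidth at least $p$~\cite[Theorem~2]{KKT}.
\item[(iii)] Given $a,b\geq1$ and an $n$-element set, one can in time $2^{O(\min(a,b)\log(a+b))}n\log n$ construct a family of subsets with the following property: for all disjoint $X,Y$ with $|X|\leq a$ and $|Y|\leq b$, some member contains $X$ and avoids $Y$. This is the form of the splitters of~\cite{NSS} given in~\cite{FP}.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:dichotomy}]
By Proposition~\ref{prop:fp} we may assume that $h\geq1$. Let $G$ be the input digraph and put $r'=w(r)+2$. Construct the family (iii) on $V(G)$ for $a=3r'$ and $b=3hr'$. For each member $W$, let $W^*$ consist of the vertices of $W$ that are adjacent to all other vertices of $W$. The digraph $G[W^*]$ is semi-complete, and we run the algorithm of Proposition~\ref{prop:fp} on it with parameter $r$. If some run returns a triple, we output it.

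Suppose that no run does. We claim that $G$ has pathwidth less than $\varphi(h,w(r')+1)$. Otherwise, by (ii) and Proposition~\ref{prop:fp}, some semi-complete subdigraph of $G$ contains an $r'$-triple. Let $X$ be the vertex set of this triple, and let $Y$ be the set of vertices that have a non-neighbour in $X$. Then $X\cap Y=\emptyset$ and $|Y|\leq3hr'$. Some member $W$ contains $X$ and avoids $Y$, so $X\subseteq W^*$. But then $G[W^*]$ has pathwidth at least $r'-1>w(r)$, and the run on it must have returned a triple. This proves the claim.

It remains to run (i) for $p=1,2,\ldots$ until it succeeds.
\end{proof}

\section{Dynamic programming routine: proof of Lemma~\ref{lem:dp}}\label{app:dp}

We scan the ordering and remember only the ends of the paths built so far. In a semi-complete digraph the vertices of $V_j\setminus S_j$ all look the same from outside $V_j$, so they can be treated as anonymous, as in~\cite{FP}. For $h>0$ this is no longer true, and we keep a small representative family instead, in the spirit of Monien~\cite{Monien}.

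\subsection{Partial solutions}

We may assume that $n\geq2$. For $1\leq j<n$, a \emph{partial solution at $j$} is a tuple $P=(P_1,\ldots,P_k)$ of pairwise arc-disjoint spanning subdigraphs of $G[V_j]$, each a disjoint union of paths whose last vertices lie in $S_j$. In particular, each $P_i$ has at most $q$ paths. If $H_1,\ldots,H_k$ are arc-disjoint Hamiltonian cycles of $G$, then $(H_1[V_j],\ldots,H_k[V_j])$ is a partial solution. We call partial solutions of this form \emph{extendable}.

List the paths of $P$ by the index $i$ and then by the position of the last vertex. Let $u_1,\ldots,u_d$ be the distinct first vertices outside $S_j$, in order of first appearance; here $d\leq kq$. The \emph{signature} of $P$ records, for every $i\in[k]$ and $v\in S_j$, whether $v$ is the last vertex of a path of $P_i$. If it is, the signature also records the first vertex of that path, either as an element of $S_j$ or as an index in $[d]$. There are at most $(1+q+kq)^{kq}$ signatures. Put
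\[
\mu(P)=\{(1,u_1),\ldots,(d,u_d)\}\qquad\text{and}\qquad\beta=hkq.
\]

\begin{claim}\label{cl:exchange}
For every extendable $P$ there is a set $X$ of at most $\beta$ pairs, disjoint from $\mu(P)$, with the following property. Every partial solution $P'$ at $j$ that has the same signature as $P$ and satisfies $\mu(P')\cap X=\emptyset$ is extendable.
\end{claim}
\begin{proof}
Let $H_1,\ldots,H_k$ extend $P$, and let $E_i=E(H_i)\setminus E(P_i)$. A vertex of $V_j\setminus S_j$ has no out-neighbour outside $V_j$. So every arc of $E_i$ with an endpoint in $V_j\setminus S_j$ has the form $(y,u_a)$ with $y\notin V_j$. Over all $i$ there are at most $kq$ such arcs. For each of them, put into $X$ the pairs $(a,u)$ where $u$ is a non-neighbour of $y$. Then $|X|\leq\beta$ and $X\cap\mu(P)=\emptyset$.

Let $P'$ be as in the statement, with $\mu(P')=\{(1,u'_1),\ldots,(d,u'_d)\}$. Obtain $E'_i$ from $E_i$ by replacing every arc $(y,u_a)$ with $(y,u'_a)$. This is an arc of $G$, since $u'_a$ is adjacent to $y$ and has no out-neighbour outside $V_j$. The vertices $u'_a$ are distinct and lie outside $S_j$, so the sets $E'_i$ are pairwise disjoint. As the signatures agree, $E'_i$ joins the paths of $P'_i$ in the same cyclic order in which $E_i$ joins those of $P_i$. Thus the digraphs $P'_i\cup E'_i$ are arc-disjoint Hamiltonian cycles.
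\end{proof}

\subsection{The algorithm}

For each $j$ we compute a family of partial solutions that contains an extendable one whenever the answer is positive. For $j=1$ there is at most one partial solution, and we take it.

To pass from $j$ to $j+1<n$, take each stored $P$ and add the vertex $v_{j+1}$ in all possible ways. For every $i$ we may add one arc from the last vertex of a path of $P_i$ to $v_{j+1}$, and one arc from $v_{j+1}$ to the first vertex of a path of $P_i$. There are at most $(q+1)^{2k}$ choices, and we keep those that give partial solutions at $j+1$. If $P$ is extendable, then so is one of the results.

We then prune the family, treating each signature separately. First keep only one partial solution for each value of $\mu$, which is safe by Claim~\ref{cl:exchange}. Suppose that more than $d!\,(\beta+1)^d$ partial solutions remain. By the sunflower lemma~\cite{ER}, there are $\beta+2$ of them whose sets $\mu$ have all pairwise intersections equal to a common core. Discard one of these, say $P$, and repeat.

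This is safe as well. If $P$ is extendable, its set $X$ from Claim~\ref{cl:exchange} avoids $\mu(P)$, and hence avoids the core. So $X$ meets at most $\beta$ of the other $\beta+1$ sets, and one of the remaining partial solutions is extendable.

Finally, we accept if $v_n$ can be added to some partial solution stored at $n-1$ so as to form $k$ arc-disjoint Hamiltonian cycles. The sets $S_j$ can be computed in time $O(n^2)$. Only the ends of the paths need to be stored. The size of each family and the number of operations in each step are bounded by an elementary function of $k,h,q$. This proves Lemma~\ref{lem:dp}. \qed

\section{The connectivity threshold: proof of Theorem~\ref{thm:threshold}}\label{app:threshold}

Put $h=0$ and $\alpha=\max(2k,c)$, and let $m,t,r$ be as in Section~\ref{sec:main}.

\begin{lemma}\label{lem:strong}
Let $T$ be a $c$-strong tournament with an $r$-triple $(A,B,C)$, and let $x\in B$ be dispensable. Then $T-x$ is $c$-strong.
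\end{lemma}
\begin{proof}
Clearly $T-x$ has more than $c$ vertices. Let $S\subseteq V(T)\setminus\{x\}$ with $|S|<c$, and put $S'=S\cup\{x\}$, so that $|S'|\leq\alpha$. Some arc of $N$ avoids $S'$. Hence the nonempty set $B'=B\setminus S'$ lies in a single strong component of $T-S'$. By symmetry, it suffices to show that every vertex $u\notin S'$ reaches $B'$ in $T-S'$.

Take a path from $u$ to $B'$ in the strongly connected digraph $T-S$. We may assume that it visits $x$. Let $v$ be the predecessor of $x$ on it, so that $u$ reaches $v$ in $T-S'$. If $v\in B$, we are done. If $v\notin B\cup R$, then $v$ has at least $m>\alpha$ out-neighbours in $B$, and one of them lies in $B'$. If $v\in R$, then $v$ has an out-fan of $t>\alpha$ paths, and one of them avoids $S'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Suppose that some $c$-strong tournament has no $k$ arc-disjoint Hamiltonian cycles, and take a smallest one, $T$. The proof of Lemma~\ref{lem:irrelevant} applies to any dispensable vertex. Together with Lemmas~\ref{lem:dispensable} and~\ref{lem:strong}, it shows that $T$ has no $r$-triple. By Proposition~\ref{prop:fp}, $T$ has an ordering of width at most $q=w(r)+1$. We show that the existence of such a counterexample is decidable.

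Consider words $(\ell_1,\Lambda_1)\cdots(\ell_n,\Lambda_n)$ with labels $\ell_j\in[q+1]$ and sets $\Lambda_j\subseteq[q+1]$. Such a word encodes a tournament on its positions. For $i<j$, the arc goes from $i$ to $j$ if $\ell_i\in\Lambda_j$ and no position strictly between $i$ and $j$ has label $\ell_i$. Otherwise it goes from $j$ to $i$.

Every tournament with an ordering of width at most $q$ has an encoding. Choose $\ell_j$ different from the labels of $S_{j-1}$, and let $\Lambda_j$ be the set of labels of the in-neighbours of $v_j$ in $V_{j-1}$. Conversely, every encoded tournament has $|S_j|\leq q+1$ for all $j$, since each vertex of $S_j$ is the last one in $V_j$ with its label.

The arc relation is first-order definable in the word, so being $c$-strong is expressible in monadic second-order logic ($\MSO$) on words. The existence of $k$ arc-disjoint Hamiltonian cycles is expressible too, as we now show.

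A Hamiltonian cycle has at most $2(q+1)$ arcs between $V_j$ and its complement, for every $j$. View each arc as the closed interval of positions between its endpoints. Every position then lies in at most $4(q+1)$ of these intervals, so the arcs of the cycle can be split into $4(q+1)$ classes of pairwise disjoint intervals. A class is determined by its set of tails and its set of heads: in the union of these two sets, the first position is paired with the second, the third with the fourth, and so on. This pairing is definable in $\MSO$. So we can describe $k$ arc sets by quantifying over $8k(q+1)$ sets of positions, and state that they form pairwise arc-disjoint Hamiltonian cycles.

We can thus compute an $\MSO$ sentence that is satisfied by some finite word if and only if a counterexample exists. Satisfiability of $\MSO$ sentences on finite words is decidable~\cite{Buchi}. Since $c(k)$ is finite~\cite{KLOP}, trying $c=1,2,\ldots$ computes it.
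\end{proof}

\end{document}
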